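\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\dd}{\,{\rm d}}
\newcommand{\dv}{\,{\rm d}v_g}
\newcommand{\MT}{({\bf MT})}
\newcommand{\Vol}{{\rm Vol}_g}
\newcommand{\hk}{\mathsf p}
\newcommand{\step}[2]{\smallskip{\it\underline{Step #1}: #2.}}

\begin{document}

\title[The exact range of Moser-Trudinger inequalities]{The exact range of Moser-Trudinger inequalities on non-compact manifolds with Ricci curvature bounded from below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
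Krist\'aly proved that a complete non-compact Riemannian manifold with Ricci curvature bounded from below supports a Moser-Trudinger inequality with \emph{some} exponent if and only if its unit balls do not collapse. We decide the question for \emph{each} exponent. The inequality holds in dimension $n$ with exponent $\alpha$ if and only if
$$\sup_{x\in M}\int_0^1\left(\Big(\frac{\alpha}{\alpha_n}\Big)^{n-1}-\frac{\Vol(B_x(r))}{\omega_nr^n}\right)_+\frac{{\rm d}r}{r}<\infty,$$
where $\alpha_n$ is Moser's constant. The same criterion governs the Adams inequalities of all orders $m<n$. A second exact criterion covers Yang's version of the inequality, which turns out to be strictly weaker. No assumption is made on the injectivity radius. Examples show that every value in $(0,\alpha_n]$ occurs as the critical exponent, and that at this exponent the inequality may hold or fail.
\end{abstract}

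\maketitle

\section{Introduction}

\subsection{Objectives}
On a non-compact manifold, the functions which test a Moser-Trudinger inequality may concentrate while escaping to infinity. If only the Ricci curvature is controlled, such functions can meet almost conical regions at smaller and smaller scales, and the Euclidean exponent need not be the right one. Our aim is to measure this effect exactly. We shall
\begin{itemize}
\item give a necessary and sufficient condition, involving only volumes of balls, for the Moser-Trudinger inequality with a prescribed exponent and of any order;
\item compute the critical exponent, and extend to all orders the sharp inequalities known under a positive injectivity radius;
\item construct manifolds displaying each possible behavior at the critical exponent.
\end{itemize}

\subsection{Overview of earlier results}
Let $(M,g)$ be a connected, complete, non-compact Riemannian manifold without boundary, of dimension $n\geq2$. We write $V_x(r)=\Vol(B_x(r))$ and
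$$\theta_x(r)=\frac{V_x(r)}{\omega_nr^n},\qquad \theta_*=\lim_{r\to0}\,\inf_{x\in M}\theta_x(r),$$
where $\omega_n$ is the volume of the unit ball of $\mathbb R^n$. Under a lower Ricci bound the limit exists and belongs to $[0,1]$, and it is positive if and only if $\inf_xV_x(1)>0$; see \eqref{monotone}.

For an integer $1\leq m<n$ put
$$q=\frac nm,\qquad p=\frac n{n-m},\qquad \gamma=p-1=\frac pq=\frac m{n-m}.$$
Let $\nabla^mu=(-\Delta)^{m/2}u$ for even $m$, and $\nabla^mu=\nabla(-\Delta)^{(m-1)/2}u$ for odd $m$. Following the notation of \cite{K}, for $\tau>0$ we use the norms
$$\|u\|_{0,\tau}=\big(\|\nabla^mu\|_q^q+\tau^q\|u\|_q^q\big)^{1/q},\qquad \|u\|_{1,\tau}=\|\nabla^mu\|_q+\tau\|u\|_q.$$
For $\alpha>0$ and $i\in\{0,1\}$, we say that \emph{$\MT^i_{\alpha,\tau}$ holds} (with order $m$) if
$$S^i_{\alpha,\tau}(M,g):=\sup_{u\in C_0^\infty(M),\ \|u\|_{i,\tau}\leq1}\int_M\Phi(\alpha|u|^p)\dv<\infty,\qquad \Phi(t)=e^t-\sum_{l=0}^{\lceil q\rceil-2}\frac{t^l}{l!}.$$
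By Fatou's lemma the supremum is the same over the closure of $C_0^\infty(M)$, which for $m=1$ is $W^{1,n}(M)$. Clearly $S^1_{\alpha,\tau}\leq S^0_{\alpha,\tau}$. The Euclidean exponent, found by Moser \cite{Moser} for $m=1$ and by Adams \cite{Adams} in general, is
$$\beta_{n,m}=\frac1{\omega_nc_m^p},\qquad c_m=\frac{\Gamma(\frac n2-\lfloor\frac m2\rfloor)}{2^m\pi^{n/2}\Gamma(\lceil\frac m2\rceil)}.$$
In particular, $\beta_{n,1}=\alpha_n=n(n\omega_n)^{\frac1{n-1}}$. We refer to \cite{LR,LamLu,FM} for the inequalities on the whole of $\mathbb R^n$, and to \cite{Fontana} for compact manifolds.

Assume from now on that the Ricci curvature is bounded from below. For $m=1$, Krist\'aly \cite{K} proved that $\MT^i_{\alpha,\tau}$ holds for some $\alpha,\tau>0$ if and only if $\inf_xV_x(1)>0$. His exponent comes from a non-sharp isoperimetric constant. Sharp exponents have been obtained under further hypotheses.

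Suppose first that the injectivity radius is positive. Yang \cite{Yang} proved $\MT^1_{\alpha,\tau}$ for $m=1$, every $\alpha<\alpha_n$ and a suitable $\tau$. The critical inequality $\MT^0_{\alpha_n,\tau}$ is due to Li and Lu \cite{LL1,LL2}. Morpurgo and Qin \cite{MQ2} recently proved $\MT^0_{\beta_{n,m},\tau}$ for $m=1$ and $m=2$.

Suppose next that the Ricci curvature is non-negative and the volume growth is Euclidean. Fontana, Morpurgo and Qin \cite{FMQ} proved $\MT^0_{\beta_{n,m},\tau}$ for all $m$, assuming a positive injectivity radius and bounds on the curvature tensor and some of its derivatives. Without these last assumptions they obtained scale-invariant inequalities whose exponent involves the asymptotic volume ratio; see also \cite{K2}.

Finally, the isoperimetric profile at small volumes is governed by $\theta_*$, by Antonelli, Pasqualetto, Pozzetta and Semola \cite{APPS}. For $m=1$ this leads, by symmetrization, to the exponents $\alpha<\theta_*^{1/(n-1)}\alpha_n$. Bronstein \cite{Br} followed this route on spaces with positive Cheeger constant; see Remark \ref{rem-Br} concerning the endpoint.

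\section{Statement of main results}

\subsection{Exact criteria}
Throughout, $(M,g)$ is as above, ${\rm Rc}_{(M,g)}\geq-(n-1)kg$ for some $k\geq0$, and $1\leq m<n$. The exponent $\alpha>0$ is parametrized by the number $a>0$ defined by
\begin{equation}\label{def-a}
\alpha=a^{\gamma}\beta_{n,m}.
\end{equation}
Thus $a=(\alpha/\alpha_n)^{n-1}$ when $m=1$.

\begin{theorem}\label{thm0}
For every $\alpha>0$ the following statements are equivalent:
\begin{itemize}
\item[(i)] $\MT^0_{\alpha,\tau}$ holds on $(M,g)$ for some $\tau>0$;
\item[(ii)] $\MT^0_{\alpha,\tau}$ holds on $(M,g)$ for every $\tau>0$;
\item[(iii)] $\displaystyle\mathcal D_a(M,g):=\sup_{x\in M}\int_0^1\big(a-\theta_x(r)\big)_+\frac{{\rm d}r}r<\infty$.
\end{itemize}
Moreover, each of $S^0_{\alpha,\tau}(M,g)$ and $\mathcal D_a(M,g)$ is bounded in terms of the other and of $n,m,k,a,\tau$.
\end{theorem}

\begin{remark}
(a) Neither $\inf_xV_x(1)>0$ nor $\alpha\leq\beta_{n,m}$ is assumed; both follow from (iii). Note also that (iii) does not involve $m$.

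(b) The supremum in (iii) cannot be moved inside the integral; see Example \ref{ex-cones}(a). Thus it is not enough to know the worst ball at each scale.
\end{remark}

The norms $\|\cdot\|_{0,\tau}$ and $\|\cdot\|_{1,\tau}$ are equivalent, but for a fixed exponent they lead to different conditions.

\begin{theorem}\label{thm1}
For every $\alpha>0$ the following statements are equivalent:
\begin{itemize}
\item[(i)] $\MT^1_{\alpha,\tau}$ holds on $(M,g)$ for some $\tau>0$;
\item[(ii)] $\MT^1_{\alpha,\tau}$ holds on $(M,g)$ for every $\tau>0$;
\item[(iii)] $\displaystyle\sup_{x\in M}\ \sup_{L\geq1}\bigg\{\int_{e^{-L}}^{L^{-1/(mp)}}\Big(\frac a{\theta_x(r)}\Big)^\gamma\frac{{\rm d}r}r-L\bigg\}<\infty$.
\end{itemize}
\end{theorem}

Both theorems rest on Adams's method \cite{Adams} of writing $u$ as a potential of $\nabla^mu$. Without bounded geometry, the kernel of this potential need not be uniformly close to the Euclidean one. We show in Lemma \ref{lem-kernel} that it equals the Euclidean kernel \emph{divided by the volume ratio}, up to an error which is summable over all scales. The summability comes from the monotonicity of the volume ratio: its total variation is bounded, however slowly it converges.

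\subsection{Consequences}
The first consequence identifies the exponent left unspecified in \cite{K}.

\begin{corollary}\label{cor-threshold}
Let $\tau>0$ and $i\in\{0,1\}$. Then $\MT^i_{\alpha,\tau}$ holds for $0<\alpha<\theta_*^\gamma\beta_{n,m}$ and fails for $\alpha>\theta_*^\gamma\beta_{n,m}$.
\end{corollary}

Every $\theta_*\in(0,1]$ occurs. For each such value, at $\alpha=\theta_*^\gamma\beta_{n,m}$ it may happen that both inequalities hold, that only $\MT^1$ holds, or that both fail; see Example \ref{ex-cones}.

\begin{corollary}\label{cor-inj}
If $(M,g)$ has positive injectivity radius, then $\MT^0_{\beta_{n,m},\tau}$ holds for all $1\leq m<n$ and $\tau>0$.
\end{corollary}

For $m\leq2$ this is the result of \cite{LL1,LL2,MQ2}. For $m\geq3$ it appears to be new. The hypothesis on the injectivity radius is not necessary, by Example \ref{ex-cones}(a).

On non-negatively curved surfaces, \cite{K} gives the inequality for some $\alpha\in(0,4\pi]$. The optimal statement is the following.

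\begin{corollary}\label{cor-surface}
On every complete non-compact surface with non-negative curvature, $\MT^i_{\alpha,\tau}$ holds for all $\alpha<4\pi$, $\tau>0$ and $i\in\{0,1\}$. There is such a surface on which both inequalities fail for $\alpha=4\pi$.
\end{corollary}

The last consequence concerns a problem posed in \cite{K}, to which we return in Section \ref{sec-ex}.

\begin{corollary}\label{cor-avr}
If ${\rm Rc}_{(M,g)}\geq0$, then $\sup_{\tau>0}\tau^qS^0_{\alpha,\tau}(M,g)<\infty$ if and only if $V_x(r)\geq a\,\omega_nr^n$ for all $x\in M$ and $r>0$.
\end{corollary}

When $m$ is even or $m\leq n/2$, the ``if'' part also follows from \cite[Theorem 1]{FMQ}.

\section{Preliminaries}

\subsection{Volume comparison}
Put $b=(n-1)\sqrt k$ and $d_x=d_g(x,\cdot)$. The Laplacian and Bishop-Gromov comparison theorems give
\begin{equation}\label{comparison}
\Delta(d_x^2/2)\leq n+bd_x\ \text{ as distributions},\qquad rV_x'(r)\leq(n+br)V_x(r)\ \text{ a.e.}
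\end{equation}
The function $V_x$ is locally Lipschitz. Hence
\begin{equation}\label{monotone}
\vartheta_x(r):=e^{-br}\theta_x(r)\ \text{ is non-increasing},\qquad\vartheta_x(0^+)=1.
\end{equation}
In particular, the volume is locally doubling and $V_x'(r)\leq Cr^{n-1}e^{Cr}$. Integrals of Gaussians, and of powers of the distance over balls of bounded radius, are therefore bounded from above as in $\mathbb R^n$. We use this without comment.

Since $\theta_x'\leq be^{br}$ and $\theta_x>0$, we have $\int_0^R|\theta_x'|\dd r\leq2e^{bR}$. By Fubini's theorem,
\begin{equation}\label{BV}
\int_0^1|\theta_x(\lambda r)-\theta_x(r)|\frac{{\rm d}r}r\leq2|\log\lambda|\,e^{b(1+\lambda)}\qquad(\lambda>0).
\end{equation}

We call $(M,g)$ \emph{$v$-non-collapsed} if $V_x(1)\geq v>0$ for all $x$. In that case $C^{-1}\leq\theta_x\leq C$ on $(0,1]$. Moreover, for $R\leq1$ the metric $R^{-2}g$ satisfies the same Ricci bound and is $e^{-b}v$-non-collapsed.

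Positive constants $c,C$ and terms $O(1)$ depend only on $n,m,k$, and on $v,a,\tau$ when these are present. Any other dependence is indicated.

\subsection{Heat kernel and wave propagation}
Let $\hk_t(x,y)$ be the kernel of $P_t=e^{t\Delta}$.

\begin{proposition}[\cite{LY,SC}]\label{prop-heat}
For $0<t\leq1$ and $0\leq l\leq n$,
$$t^l|\partial_t^l\hk_t|+\sqrt t\,|\nabla_x\hk_t|+\sqrt t\,|\nabla_y\hk_t|+t|\nabla_x\nabla_y\hk_t|\leq\frac C{V_x(\sqrt t)}\,e^{-\frac{d_g(x,y)^2}{Ct}}.$$
\end{proposition}

Here the gradient bounds follow from those for $l=0,1$ and the Li-Yau inequality $|\nabla\hk_t|^2\leq2\hk_t\partial_t\hk_t+C\hk_t^2/t$. The mixed bound then follows from $P_t=P_{t/2}P_{t/2}$.

For $w$ in the $L^2$-domain of $\Delta^N$ and $T>0$, Taylor's formula for the semigroup reads
\begin{equation}\label{taylor}
w=\sum_{l<N}\frac{T^l}{l!}(-\Delta)^lP_Tw+\frac1{\Gamma(N)}\int_0^Tt^{N-1}P_t(-\Delta)^Nw\dd t.
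\end{equation}

\begin{lemma}\label{lem-smooth}
Let $\xi$ be a Borel function with $|\xi(\lambda)|\leq(1+\lambda^2)^{-2n}$, and let $w=\xi(\sqrt{-\Delta})f$ with $f\in L^2(M)$. Then
$$|w(z)|+|\nabla w(z)|\leq CV_z(1)^{-1/2}\|f\|_2.$$
If $(M,g)$ is $v$-non-collapsed, then also $\|w\|_\infty+\|\nabla w\|_\infty\leq C\|f\|_1$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop-heat},
$$\|\hk_t(z,\cdot)\|_2+\sqrt t\,\|\nabla_z\hk_t(z,\cdot)\|_2\leq Ct^{-n/4}V_z(1)^{-1/2}.$$
The first claim follows from \eqref{taylor} with $N=n$ and $T=1$, because $\|\Delta^lw\|_2\leq\|f\|_2$ for $l\leq n$. This argument only uses $|\xi|\leq(1+\lambda^2)^{-n}$. In the non-collapsed case it shows, by duality, that $(1-\Delta)^{-n}$ maps $L^1$ to $L^2$. Factoring out this operator gives the second claim.
\end{proof}

Fix an even function $\psi_0\in C_0^\infty(-1,1)$ with integral $1$ and with vanishing moments of orders $1,\dots,n$. Put
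\begin{equation}\label{psi}
\psi(\lambda)=\int\psi_0(s)\cos(s\lambda)\dd s,\qquad\Psi(\lambda)=\lambda^{-2\lfloor m/2\rfloor}\big(1-\psi(\lambda)\big).
\end{equation}
The function $\psi$ is rapidly decreasing. Both functions are even, bounded on $\mathbb R$, and entire of exponential type at most $1$. By the Paley-Wiener theorem and the unit propagation speed of $\cos(s\sqrt{-\Delta})$, the operators $\psi(\sqrt{-\Delta})$ and $\Psi(\sqrt{-\Delta})$ map $C_0^\infty(B_x(r))$ into $C_0^\infty(B_x(r+1))$; see Cheeger, Gromov and Taylor \cite{CGT}.

\subsection{A representation formula}
Let $j=\lceil m/2\rceil$ and $\iota=2j-m\in\{0,1\}$. Let $D$ be the identity if $m$ is even and the gradient if $m$ is odd, so that $\nabla^m=D(-\Delta)^{\lfloor m/2\rfloor}$. On kernels, $D$ acts in the second variable. For $0<R\leq1$ put
$$K_R(x,y)=\frac1{\Gamma(j)}\int_0^{R^2}t^{j-1}D\hk_t(x,y)\dd t,\qquad Q_R=\sum_{l<j}\frac{R^{2l}}{l!}(-\Delta)^lP_{R^2},$$
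and $T_Rf(x)=\int_M\langle K_R(x,y),f(y)\rangle\dv(y)$. For even $m$ the bracket is the ordinary product. By \eqref{taylor},
\begin{equation}\label{repr}
u=Q_Ru+T_R\nabla^mu,\qquad u\in C_0^\infty(M).
\end{equation}
If $(M,g)$ is $v$-non-collapsed, Proposition \ref{prop-heat} gives, with $d=d_g(x,y)$,
\begin{equation}\label{rough}
|K_R|+d\,|\nabla_xK_R|\leq Cd^{m-n}e^{-d^2/C},\qquad\|Q_Ru\|_\infty\leq CR^{-m}\|u\|_q.
\end{equation}

\section{Proof of the exact criteria}

Put
$$\Lambda_x(\rho,R)=\int_\rho^R\Big(\frac a{\theta_x(r)}\Big)^\gamma\frac{{\rm d}r}r,\qquad R_0(L)=1,\qquad R_1(L)=L^{-1/(mp)},$$
and, for $i\in\{0,1\}$,
$$\mathcal C^i=\sup_{x\in M}\sup_{L\geq1}\big\{\Lambda_x(e^{-L},R_i(L))-L\big\}.$$
We shall prove that $\MT^i_{\alpha,\tau}$ is equivalent to $\mathcal C^i<\infty$. Four lemmas are required.

\begin{lemma}\label{lem-elem}
If one of $\mathcal D_a,\mathcal C^0,\mathcal C^1$ is finite, then $(M,g)$ is $v$-non-collapsed, with $v$ controlled by that quantity. Moreover, each of $\mathcal D_a$ and $\mathcal C^0$ is bounded from above in terms of the other.
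\end{lemma}

\begin{proof}
For $r\leq1$ we have $\theta_x(r)\leq r^{-n}\theta_x(1)$. Taking $L=1$ gives $(ae^{-n}/\theta_x(1))^\gamma\leq\mathcal C^i+1$. Also, if $\theta_x(1)\leq a\delta^n/2$ with $\delta<1$, then $\mathcal D_a\geq\frac a2\log\frac1\delta$. This proves the first claim.

In the non-collapsed case, replacing $\theta_x$ by $\vartheta_x$ changes $\mathcal D_a$ and $\mathcal C^0$ by $O(1)$. The function $h_x=(a/\vartheta_x)^\gamma-1$ is bounded and non-decreasing on $(0,1]$, so
$$\sup_{L\geq1}\int_{e^{-L}}^1h_x\frac{{\rm d}r}r=\int_0^1(h_x)_+\frac{{\rm d}r}r+O(1).$$
Finally, $(h_x)_+$ is comparable to $(a-\vartheta_x)_+$.
\end{proof}

The next lemma is the main step. Let $\mathbf e=1$ if $m$ is even and $\mathbf e=-\nabla d_x$ if $m$ is odd, and define the model kernel
$$K^0_x=\frac{c_m\,d_x^{\,m-n}}{\theta_x(d_x)}\,\mathbf 1_{\{d_x<1\}}\,\mathbf e.$$

\begin{lemma}\label{lem-kernel}
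Let $(M,g)$ be $v$-non-collapsed. For every $x\in M$,
\begin{equation}\label{kernel}
\int_M\big|K_1(x,\cdot)-K^0_x\big|\,d_x^{-m}\dv\leq C.
\end{equation}
Consequently, for $0<\rho\leq R\leq1$,
\begin{equation}\label{energy}
\alpha\int_{\{d_x>\rho\}}|K_R(x,\cdot)|^p\dv=n\Lambda_x(\rho,R)+O(1).
\end{equation}
\end{lemma}

\begin{proof}
Fix $x$, and write $d=d_x$ and $\theta=\theta_x$. As in Cheeger and Yau \cite{CY}, we compare the heat kernel with the transplanted Gaussian. Here we first normalize its mass:
$$H_s=(4\pi s)^{-n/2}e^{-d^2/4s},\qquad N(s)=\int_MH_s\dv,\qquad\widetilde H_s=\frac{H_s}{N(s)}.$$
Note that $C^{-1}\leq N\leq C$ on $(0,2]$.

\step{1}{the total defect is bounded} By \eqref{comparison}, $\eta=n-\Delta(d^2/2)$ is a Radon measure, and $|\eta|\leq\eta+2bd\dv$. It has no atom at $x$. Testing against Lipschitz cut-off functions gives $|\eta|(B_x(r))\leq Ce^{Cr}$. Together with the Gaussian decay, this justifies the integrations by parts below. The chain rule gives
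$$(\partial_s-\Delta)H_s=-\frac{H_s}{2s}\,\eta,\qquad N'(s)=-\frac1{2s}\int_MH_s\dd\eta.$$
Since $\int_MH_sd\dv\leq C\sqrt s$, for $0<\delta<2$ we get
$$\int_\delta^2\!\!\int_MH_s\dd|\eta|\,\frac{{\rm d}s}{2s}\leq N(\delta)-N(2)+C.$$
Therefore
\begin{equation}\label{defect}
\int_0^2\!\!\int_MH_s\dd|\eta|\,\frac{{\rm d}s}s+\int_0^2|N'(s)|\dd s\leq C.
\end{equation}

Let $w(\lambda)=\lambda^{-m}+\lambda$. For every $d>0$ we have
$$\int_0^1w(d/\sqrt s)H_s\frac{{\rm d}s}s\leq C\int_0^2H_s\frac{{\rm d}s}s.$$
Indeed, after the substitution $\lambda=d/\sqrt s$ this becomes
$$\int_d^\infty w(\lambda)\lambda^{n-1}e^{-\lambda^2/4}\dd\lambda\leq C\int_{d/\sqrt2}^\infty\lambda^{n-1}e^{-\lambda^2/4}\dd\lambda.$$
The quotient of these two integrals is continuous on $[0,\infty)$, because $m<n$, and it tends to $0$ at infinity. We also have $\int_Mw(d/\sqrt s)H_s\dv\leq C$ for $s\leq1$. Hence the measures
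$$\nu_s=(\partial_s-\Delta)\widetilde H_s=-\frac{H_s}{2sN(s)}\,\eta-\frac{N'(s)}{N(s)^2}H_s\dv$$
satisfy, by \eqref{defect},
\begin{equation}\label{nu}
\nu_s(M)=0,\qquad\int_0^1\!\!\int_Mw(d/\sqrt s)\dd|\nu_s|\dd s\leq C.
\end{equation}

\step{2}{Duhamel's formula} For $\varphi\in C_0^\infty(M)$, the function $s\mapsto\int_M(P_{t-s}\varphi)\widetilde H_s\dv$ has derivative $\int_MP_{t-s}\varphi\dd\nu_s$ on $(0,t)$. It tends to $P_t\varphi(x)$ as $s\to0$. Thus, as functions of $y$ in $L^1(M)$,
\begin{equation}\label{duhamel}
D\widetilde H_t(y)-D\hk_t(x,y)=\int_0^t\!\!\int_MD\hk_{t-s}(z,y)\dd\nu_s(z)\dd s.
\end{equation}
For odd $m$ one takes $\varphi$ to be a divergence. The integral converges absolutely in $L^1(M)$, since $\|D\hk_{t-s}(z,\cdot)\|_1\leq C(t-s)^{-\iota/2}$ and $|\nu_s|(M)$ is integrable and locally bounded in $s$.

For $t\leq1$ and $z\in M$ we have
$$\int_Mt^{-n/2}e^{-\frac{d_g(z,y)^2}{Ct}}d(y)^{-m}\dv(y)\leq C\min\{t^{-m/2},d(z)^{-m}\}.$$
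The first bound follows by splitting the integral at $d(y)=\sqrt t$. The second follows by splitting at $d(y)=d(z)/2$: on the inner ball the Gaussian is at most $Cd(z)^{-n}e^{-d(z)^2/C}$. Proposition \ref{prop-heat} now gives
\begin{align}
\int_M|D\hk_t(z,y)|\,d(y)^{-m}\dv(y)&\leq Ct^{-\iota/2}d(z)^{-m},\label{near}\\
\int_M|D\hk_t(z,y)-D\hk_t(x,y)|\,d(y)^{-m}\dv(y)&\leq Cd(z)\,t^{-(1+\iota+m)/2}.\label{far}
\end{align}
For \eqref{far} we integrated the derivative in the first variable along a minimizing geodesic from $x$ to $z$.

In \eqref{duhamel} we use \eqref{near} when $t\leq2s$. When $t>2s$ we subtract $D\hk_{t-s}(x,y)$ from the integrand, which is allowed because $\nu_s(M)=0$, and we use \eqref{far}. Since $\iota+m=2j$,
$$\int_s^{2s}t^{j-1}(t-s)^{-\iota/2}d(z)^{-m}\dd t+\int_{2s}^\infty d(z)\,t^{-3/2}\dd t\leq Cw\big(d(z)/\sqrt s\big).$$
By Fubini's theorem and \eqref{nu}, the kernel $\widetilde K=\frac1{\Gamma(j)}\int_0^1t^{j-1}D\widetilde H_t\dd t$ therefore satisfies
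$$\int_M|K_1(x,\cdot)-\widetilde K|\,d^{-m}\dv\leq C.$$

\step{3}{from $\widetilde K$ to $K_x^0$} We have $DH_t=(d/2t)^\iota H_t\,\mathbf e$, and a direct computation gives
$$\frac1{\Gamma(j)}\int_0^\infty t^{j-1}DH_t\dd t=c_md^{m-n}\mathbf e.$$
On $\{d<1\}$ the part $t>1$ of this integral is bounded. On $\{d\geq1\}$ we have $|\widetilde K|\leq Ce^{-d^2/8}$. It remains to bound
$$X=\int_0^1\!\!\int_{\{d<1\}}t^{j-1}|DH_t|\,d^{-m}\,|N(t)-\theta(d)|\dv\dd t.$$
Using $V_x'(r)\leq Cr^{n-1}$ for $r<1$ and substituting $r=\lambda\sqrt t$, we find
$$X\leq C\int_0^\infty\lambda^{n-m+\iota-1}e^{-\lambda^2/4}\int_0^1|N(t)-\theta(\lambda\sqrt t)|\frac{{\rm d}t}t\dd\lambda.$$
By the layer cake formula, $N(t)=\int_0^\infty\theta(\mu\sqrt t)\dd\pi(\mu)$, where $\pi$ is the probability measure proportional to $\mu^{n+1}e^{-\mu^2/4}\dd\mu$. We compare both $N(t)$ and $\theta(\lambda\sqrt t)$ with $\theta(\sqrt t)$. By \eqref{BV}, the inner integral is at most $C(1+|\log\lambda|)e^{b\lambda}$. Hence $X\leq C$, and \eqref{kernel} is proved.

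\step{4}{proof of \eqref{energy}} By scaling we may assume $R=1$. Both $|K_1(x,\cdot)|$ and $|K^0_x|$ are at most $Cd^{m-n}$, and $(m-n)(p-1)=-m$. Hence
$$\big||K_1(x,\cdot)|^p-|K_x^0|^p\big|\leq Cd^{-m}|K_1(x,\cdot)-K_x^0|,$$
and by \eqref{kernel} we may replace $K_1(x,\cdot)$ by $K_x^0$. Since $V_x'=\omega_n(nr^{n-1}\theta+r^n\theta')$,
\begin{equation}\label{model}
\alpha\int_{\{d>\rho\}}|K_x^0|^p\dv=a^\gamma\int_\rho^1\Big(\frac{n}{r\theta^{\gamma}}+\frac{\theta'}{\theta^{p}}\Big)\dd r=n\Lambda_x(\rho,1)+O(1).
\end{equation}
This completes the proof.
\end{proof}

We next need a version of Adams's lemma with an integral hypothesis on the kernel. The proof follows the scheme of Adams and Garsia \cite{Adams}. Integral conditions on annuli were used by Morpurgo and Qin \cite{MQ1}; we need the sharp bound only on complements of balls.

\begin{lemma}\label{lem-adams}
Let $A\geq1$, and let $G\geq0$ be a measurable function on $M\times M$ such that
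$$G(x,y)\leq Ad_g(x,y)^{m-n},\qquad\int_{\{d_x>\rho\}}G(x,\cdot)^p\dv\leq n\log\frac1\rho+A$$
for all $x,y\in M$ and $0<\rho\leq1$. Let $f\geq0$ with $\|f\|_q\leq1$, and let $U(x)=\int_MG(x,\cdot)f\dv$. Then, for every measurable $\Omega\subset M$,
$$\int_\Omega e^{U^p}\dv\leq C\big(1+\Vol(\Omega)\big),$$
where $C$ depends only on $n,m,k,A$.
\end{lemma}

\begin{proof}
By subdividing $\Omega$, we may assume $0<\Vol(\Omega)\leq1$. Let $U^*$ be the decreasing rearrangement of $U|_\Omega$. For $t>t_0:=-\log\Vol(\Omega)\geq0$, put $\phi(t)=U^*(e^{-t})$. Then
$$\int_\Omega e^{U^p}\dv=\int_{t_0}^\infty e^{\phi(t)^p-t}\dd t.$$
It suffices to prove that $\phi(t)^p\leq t+C$, and that for $\lambda\geq1$ the set $I_\lambda=\{t>t_0:\phi(t)^p\geq t-\lambda\}$ has measure at most $C\lambda$.

\step{1}{averaged kernels} Choose $E_t\subset\Omega$ of volume $e^{-t}$ on which $U\geq\phi(t)$, and put
$$W_t(y)=e^t\int_{E_t}G(x,y)\dv(x).$$
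Then $\phi(t)\leq\int_MW_tf\dv$. For $0\leq s\leq t$ write $W_t=Y_{t,s}+Z_{t,s}$, where $Y_{t,s}$ is the contribution of the points with $d_g(x,y)>e^{-s/n}$. By the hypotheses and Minkowski's inequality,
\begin{equation}\label{YZ}
\|Y_{t,s}\|_p^p\leq s+A,\qquad\|Y_{t,s}\|_\infty\leq Ae^{s/p},\qquad\|Z_{t,s}\|_1\leq Ce^{-s/q}.
\end{equation}
Integrating in $x$ over $B_y(e^{-t/n})$ gives $\|Z_{t,t}\|_\infty\leq Ce^{t/p}$, and hence $\|Z_{t,t}\|_p\leq C$. The integral of $G(x,\cdot)^p$ over $\{e^{-t/n}<d_x\leq e^{-s/n}\}$ is at most $C(t-s)$. Therefore
\begin{equation}\label{ZW}
\|Z_{t,s}\|_p\leq C(1+t-s)^{1/p},\qquad\|W_t\|_\infty\leq Ce^{t/p}.
\end{equation}
From $W_t^p\leq Y_{t,t}^p+pW_t^{p-1}Z_{t,t}$ we get $\|W_t\|_p^p\leq t+C$. In particular, $\phi(t)^p\leq t+C$.

\step{2}{the size of $I_\lambda$} Let $s,t\in I_\lambda$ with $s\geq\lambda$ and $\delta:=t-s\geq2\lambda$. Put $F=s^{1/q}f$ and $\Sigma=\{F^{q-1}>2qW_s\}$. On $\Sigma$ we have $FW_s\leq F^q/(2q)$. Using Young's inequality off $\Sigma$, we obtain
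$$s-\lambda\leq s^{1/q}\phi(s)\leq\int_MFW_s\dv\leq\frac sq+\frac{s+C}p-\frac1{2q}\int_\Sigma F^q\dv.$$
Thus $\int_\Sigma F^q\dv\leq C\lambda$. Off $\Sigma$ we have $F\leq Ce^{s/q}$, by \eqref{ZW}. Now \eqref{YZ} and \eqref{ZW} give
\begin{align*}
s^{1/q}(s+\delta/2)^{1/p}&\leq\int_MFW_t\dv\\
&=\int_MFY_{t,s}\dv+\int_{M\setminus\Sigma}FZ_{t,s}\dv+\int_\Sigma FZ_{t,s}\dv\\
&\leq s+C+C\delta^{1/p}\lambda^{1/q}.
\end{align*}
The left-hand side is at least $s+c\,\delta^{1/p}\min\{\delta,s\}^{1/q}$. Hence $\min\{\delta,s\}\leq C_1\lambda$ for a constant $C_1\geq2$. It follows that $I_\lambda\cap(C_1\lambda,\infty)$ has diameter at most $C_1\lambda$, and so $I_\lambda$ has measure at most $2C_1\lambda$.
\end{proof}

The distance function need not be smooth on balls of a uniform size, so the usual Moser-Adams test functions are not available. The following lemma replaces them.

\begin{lemma}\label{lem-test}
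Let $(M,g)$ be $v$-non-collapsed, let $x\in M$ and $0<\rho<R\leq1$, and put $\ell=\frac n\alpha\Lambda_x(\rho,R)$. There is $u\in C_0^\infty(B_x(3R))$ such that
$$\|\nabla^mu\|_q^q\leq\ell+C,\qquad\|u\|_q\leq CR^m,\qquad u\geq\ell-C\ \text{ on }B_x(\rho).$$
\end{lemma}

\begin{proof}
By scaling we may assume $R=1$. Write $d=d_x$, and let $F=|K^0_x|^{p-1}\mathbf 1_{\{d>\rho\}}\mathbf e$. Then $|F|\leq Cd^{-m}$, and by \eqref{model},
\begin{equation}\label{F}
\int_M|F|^q\dv=\int_M\langle K^0_x,F\rangle\dv=\ell+O(1).
\end{equation}
If $m$ is even, let $\varphi_0=F$. If $m$ is odd, let $\varphi_0$ be the radial Lipschitz function which vanishes on $\{d\geq1\}$ and has gradient $F$. In both cases $D\varphi_0=F$ and $|\varphi_0|\leq Cd^{-m}\mathbf 1_{\{d<1\}}$. By approximation, choose $\varphi\in C_0^\infty(B_x(2))$ with $\|\varphi\|_1\leq C$ and $\|D\varphi-F\|_{2q}\leq1$. With $\Psi$ from \eqref{psi}, define
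$$u=\Psi(\sqrt{-\Delta})\varphi\in C_0^\infty(B_x(3)).$$
Then $\nabla^mu=D\varphi-D\psi(\sqrt{-\Delta})\varphi=F+E$. Here $E$ is supported in $B_x(3)$, and $\|E\|_{2q}\leq C$ by Lemma \ref{lem-smooth}.

The conjugate exponent $(2q)'$ is smaller than $p$. Hence $|F|^{q-1}\leq Cd^{m-n}\mathbf 1_{\{d<1\}}$ is bounded in $L^{(2q)'}$, and
$$\|\nabla^mu\|_q^q\leq\int_M\big(|F|^q+C|F|^{q-1}|E|+C|E|^q\big)\dv\leq\ell+C.$$
For the same reason, \eqref{rough} gives $\|T_1E\|_\infty\leq C$. The operator $Q_1\Psi(\sqrt{-\Delta})$ is a fixed rapidly decreasing function of $\sqrt{-\Delta}$, so $\|Q_1u\|_\infty\leq C$ by Lemma \ref{lem-smooth}. By \eqref{repr},
$$u=T_1F+O(1)\quad\text{on }M.$$
For $z\in B_x(3)$, \eqref{rough} gives
$$|T_1F(z)|\leq C\int_{\{d<1\}}d_z^{\,m-n}d^{-m}\dv\leq C\big(1+|\log d(z)|\big).$$
Hence $\|u\|_q\leq C$.

Finally, $T_1F(x)=\ell+O(1)$ by \eqref{kernel} and \eqref{F}. For $z\in B_x(\rho)$, \eqref{rough} yields
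$$|T_1F(z)-T_1F(x)|\leq C\rho^{-m}\!\int_{\{d\leq2\rho\}}\!\big(d_z^{\,m-n}+d^{m-n}\big)\dv+C\rho\!\int_{\{2\rho<d<1\}}\!d^{-n-1}\dv\leq C.$$
Thus $u\geq\ell-C$ on $B_x(\rho)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm0} and \ref{thm1}]
Fix $\tau>0$ and $i\in\{0,1\}$. By Lemma \ref{lem-elem}, it suffices to bound each of $S^i_{\alpha,\tau}$ and $\mathcal C^i$ from above in terms of the other.

\step{1}{$\mathcal C^i<\infty$ implies $\MT^i_{\alpha,\tau}$} In this step constants may depend on $\mathcal C^i$. The manifold is non-collapsed by Lemma \ref{lem-elem}. Let $0\neq u\in C_0^\infty(M)$ satisfy $\|u\|_{i,\tau}\leq1$. Following an idea of Lam and Lu \cite{LamLu}, we let the lower order part of the norm absorb the term $Q_Ru$ in \eqref{repr}.

If $i=0$, put
$$\varepsilon=\tau^q\|u\|_q^q,\qquad R=1,\qquad f=\frac{|\nabla^mu|}{(1-\varepsilon)^{1/q}},\qquad G=\alpha^{1/p}|K_1|.$$
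If $i=1$, put
$$\varepsilon=\tau\|u\|_q,\qquad R=\varepsilon^{1/(mp)},\qquad f=\frac{|\nabla^mu|}{1-\varepsilon},\qquad G=\big(\alpha(1-\varepsilon)\big)^{1/p}|K_R|.$$
In both cases $0<\varepsilon\leq1$ and $\|f\|_q\leq1$; we take $f=0$ if $\varepsilon=1$.

We claim that $G$ satisfies the hypotheses of Lemma \ref{lem-adams} with $A$ independent of $u$. The pointwise bound is \eqref{rough}. For the integral bound let $\rho=e^{-L}$. If $L\leq1$ or $\rho\geq R$, the integral is at most $C$ by \eqref{energy}. Assume therefore that $L\geq1$ and $\rho<R$. For $i=0$ the bound follows at once from \eqref{energy} and $\mathcal C^0<\infty$. For $i=1$ we have $R/R_1(L)=(\varepsilon L)^{1/(mp)}$, so
$$\Lambda_x(\rho,R)\leq L+C+C\log_+(\varepsilon L).$$
Consequently,
$$\int_{\{d_x>\rho\}}G(x,\cdot)^p\dv\leq nL-n\varepsilon L+C\log_+(\varepsilon L)+C\leq nL+C.$$
This proves the claim.

Let $U$ be as in Lemma \ref{lem-adams}. In both cases, \eqref{repr} and \eqref{rough} give
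$$\alpha^{1/p}|u|\leq(1-\varepsilon)^{1/q}U+C\varepsilon^{1/q}.$$
By H\"older's inequality for sums, $\alpha|u|^p\leq U^p+C$. The set $\Omega=\{|u|>1\}$ has volume at most $\tau^{-q}$, and $\Phi(\alpha|u|^p)\leq C|u|^q$ outside $\Omega$. Lemma \ref{lem-adams} now gives
$$\int_M\Phi(\alpha|u|^p)\dv\leq C\int_\Omega e^{U^p}\dv+C\|u\|_q^q\leq C.$$

\step{2}{$\MT^i_{\alpha,\tau}$ implies non-collapsing} For $m=1$ this is due to Yang \cite{Yang}. In general, fix $x$, and take $\chi\in C_0^\infty(B_x(3))$ with $0\leq\chi\leq1$ and $\chi=1$ on $B_x(2)$. Let $u=\psi(\sqrt{-\Delta})\chi\in C_0^\infty(B_x(4))$.

By local uniqueness for the wave equation, $\cos(s\sqrt{-\Delta})\chi=1$ on $B_x(1)$ for $|s|\leq1$. Hence $u=1$ on $B_x(1)$. The first part of Lemma \ref{lem-smooth} and local doubling give $|u|+|\nabla^mu|\leq C$, with no dependence on $v$. Thus $\|u\|_{i,\tau}^q\leq CV_x(1)$, and
$$S^i_{\alpha,\tau}\geq V_x(1)\,\Phi\big(c\,V_x(1)^{-\gamma}\big).$$
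The right-hand side tends to infinity as $V_x(1)\to0$. So $(M,g)$ is $v$-non-collapsed, with $v$ controlled by $S^i_{\alpha,\tau}$.

\step{3}{$\MT^i_{\alpha,\tau}$ implies $\mathcal C^i<\infty$} Let $x\in M$ and $L\geq1$. Apply Lemma \ref{lem-test} with $\rho=e^{-L}$ and $R=R_i(L)$. We may assume that $\ell$ exceeds a large constant, since otherwise $\Lambda_x(\rho,R)-L\leq C$. As $\ell\leq CL$, we have
$$R_1(L)^m=L^{-1/p}\leq C\ell^{1/q-1}.$$
Therefore $\|u\|_{i,\tau}\leq\ell^{1/q}(1+C/\ell)$ for both values of $i$. It follows that $(u/\|u\|_{i,\tau})^p\geq\ell-C$ on $B_x(\rho)$, and so
$$S^i_{\alpha,\tau}\geq V_x(\rho)\,\Phi\big(\alpha(\ell-C)\big)\geq c\,e^{\alpha\ell-nL}=c\,e^{n(\Lambda_x(\rho,R)-L)}.$$
This bounds $\mathcal C^i$ in terms of $S^i_{\alpha,\tau}$ and completes the proof.
\end{proof}

\section{Proof of the consequences}

\begin{proof}[Proof of Corollary \ref{cor-threshold}]
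If $a<\theta_*$, there is $r_0>0$ such that $\theta_x(r)\geq a$ for all $x$ and all $r\leq r_0$. Hence $\mathcal D_a<\infty$.

Suppose that $\theta_*<a'<a$. By \eqref{monotone}, $\theta_*=\sup_r\inf_x\vartheta_x(r)$. So for each $L\geq1$ there is $x$ with $\vartheta_x<a'$ on $[e^{-L},1]$. For this $x$,
$$\Lambda_x(e^{-L},R_1(L))\geq(a/a')^\gamma(L-\log L-C).$$
Hence $\mathcal C^1=\infty$, and both inequalities fail.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-inj}]
By Anderson and Cheeger \cite{AC}, each point $x$ is the center of a harmonic chart of uniform size in which $g_{\mu\nu}(x)=\delta_{\mu\nu}$ and the coefficients $g_{\mu\nu}$ are uniformly bounded in $C^{0,1/2}$. Therefore
\begin{equation}\label{holder}
\theta_x(r)\geq1-C\sqrt r\qquad(x\in M,\ 0<r\leq1),
\end{equation}
where $C$ also depends on the injectivity radius. Thus $\mathcal D_1<\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-surface}]
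The counterexample is Example \ref{ex-surface}. For the first assertion it suffices to show that $\theta_*=1$. By Croke and Karcher \cite[Theorem A]{CK}, the surface is non-collapsed.

If $\theta_*<1$, there are $\sigma<1$, radii $r_l\to0$ and points $x_l$ with $\theta_{x_l}(r_l)\leq\sigma$. The points $x_l$ leave every compact set. By monotonicity, $\limsup_l\theta_{x_l}(r)\leq\sigma$ for each $r>0$.

Along a subsequence, $(M,x_l)$ converges in the pointed Gromov-Hausdorff sense to an Alexandrov surface of non-negative curvature. By the standard argument based on Toponogov's theorem, a limit at infinity contains a line. It therefore splits as $\mathbb R\times Y$ with $Y$ one-dimensional. Non-collapsed limits have no singular stratum of codimension one \cite{CC}, so $Y$ is a line or a circle. Thus the limit is a flat manifold. Volume convergence \cite{Colding,CC} gives $\theta_{x_l}(r)\to1$ for small fixed $r$, a contradiction.
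\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-avr}]
Define $\lambda$ by $\lambda^{n}=\tau^{-q}$. By scaling,
$$\tau^qS^0_{\alpha,\tau}(M,g)=S^0_{\alpha,1}(M,\lambda^{-2}g),\qquad\mathcal D_a(M,\lambda^{-2}g)=\sup_x\int_0^\lambda(a-\theta_x(r))_+\frac{{\rm d}r}r.$$
All the metrics $\lambda^{-2}g$ satisfy the Ricci bound with $k=0$. By the last assertion of Theorem \ref{thm0}, the first quantity is bounded in $\lambda$ if and only if the second is. Since each $\theta_x$ is non-increasing, this happens exactly when $\theta_x(r)\geq a$ for all $x$ and $r$.
\end{proof}

\section{Examples and a problem of Krist\'aly}\label{sec-ex}

Fix a smooth non-increasing function $\zeta:\mathbb R\to[0,1]$ with $\zeta=1$ on $(-\infty,\frac12]$ and $\zeta=0$ on $[1,\infty)$. For $0<c\leq1$ and $0<\varepsilon<1$, the \emph{rounded cone} is $\mathbb R^n$ with the metric ${\rm d}r^2+f(r)^2g_{\mathbb S^{n-1}}$, where
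$$f(0)=0,\qquad f'(r)=c+(1-c)\zeta(r/\varepsilon).$$
It has non-negative sectional curvature and asymptotic volume ratio $c^{n-1}$. For $c$ bounded away from zero, it has uniformly bounded geometry after rescaling by $\varepsilon^{-1}$. Also $f(r)\leq cr+\varepsilon$. Hence, for every point $x$ and for the tip $o$,
\begin{equation}\label{cone}
\theta_x(r)\geq\max\big\{c^{n-1},\,1-C(r/\varepsilon)^2\big\},\qquad\theta_o(r)\leq c^{n-1}+C\varepsilon/r.
\end{equation}

\begin{example}[\emph{Cones escaping to infinity}]\label{ex-cones}
Fix $\sigma\in(0,1]$ and a sequence $\sigma_l\in[\sigma/2,\sigma]$ with $\sigma_l\to\sigma$. Take the rounded cone with $c^{n-1}=\sigma_l$ and $\varepsilon=e^{-l}$, and add $(1-c)(1-\zeta(r-3))$ to $f'$. The new metric is unchanged on $\{r\leq3\}$. On $\{r\geq4\}$ it is isometric to the exterior of a Euclidean ball of radius at most $4$.

Insert these pieces in place of widely separated balls of $\mathbb R^n$, and call the tips $o_l$. The resulting complete manifold has sectional curvature bounded from below. For $r\leq1$, the estimates \eqref{cone} hold within distance $2$ of $o_l$, while $\theta_x(r)\geq1-Cr^2$ at all remaining points. Therefore $\theta_*=\sigma$, and
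$$\mathcal D_\sigma=\sup_l\,l(\sigma-\sigma_l)+O(1).$$
Let $\alpha=\sigma^\gamma\beta_{n,m}$ be the critical exponent.

(a) Let $\sigma_l=\sigma(1-1/l)$ for $l\geq2$. Then both inequalities hold. On the other hand, evaluating at $o_l$ with $l=\lceil2\log(1/r)\rceil$ gives, for small $r$,
$$\sup_x\,(\sigma-\theta_x(r))_+\geq\frac{1}{C\log(1/r)}.$$
This function is not integrable against ${\rm d}r/r$. For $\sigma=1$ it also contradicts \eqref{holder}. So $\MT^0_{\beta_{n,m},\tau}$ holds on a manifold with zero injectivity radius.

(b) Let $\sigma_l=\sigma(1-\kappa\frac{\log l}l)$ for large $l$, where $\kappa>0$. Then $\MT^0_{\alpha,\tau}$ fails. For $x$ within distance $2$ of $o_l$, \eqref{cone} gives
\begin{align*}
\Lambda_x(e^{-L},R_1(L))-L&\leq\gamma\kappa\frac{\log l}l\min\{l,L\}-\frac{\log L}{mp}+C\\
&\leq\Big(\gamma\kappa-\frac1{mp}\Big)\log L+C,
\end{align*}
where $C$ may depend on $\sigma$ and $\kappa$. For $x=o_l$ and $L=l$, the second estimate in \eqref{cone} gives the reverse inequality, with $-C$ in place of $C$. At the remaining points the left-hand side is bounded from above. By Theorem \ref{thm1},
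$$\MT^1_{\alpha,\tau}\ \text{ holds if and only if }\ \kappa\leq\frac{(n-m)^2}{nm^2}.$$
\end{example}

\begin{remark}\label{rem-Br}
The same pieces can be inserted in hyperbolic space, after flattening its metric on widely separated balls of a fixed radius. The computations are unchanged. The resulting manifold is bi-Lipschitz to hyperbolic space, so its Cheeger constant is positive. The statement of \cite[Theorem A]{Br} includes the endpoint $\alpha=\theta_*^{1/(n-1)}\alpha_n$, under the weaker constraint $\|\nabla u\|_n\leq1$. Example \ref{ex-cones}(b) shows that this endpoint has to be excluded in general.
\end{remark}

\begin{example}[\emph{A non-negatively curved surface}]\label{ex-surface}
Double the convex hull of $\{(l,l^2):l\in\mathbb Z\}\subset\mathbb R^2$ along its boundary. This gives a flat surface with uniformly separated conical points of angles $2\pi t_l$, where $\frac12\leq t_l<1$. Round off the $l$-th point as above, with $c=t_l$ and $\varepsilon=e^{-L_l}$. Choose $L_l$ so large that the roundings are disjoint and $(1-t_l)L_l/\log L_l\to\infty$ as $|l|\to\infty$.

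The resulting surface is smooth and complete, and it has non-negative curvature. For $\alpha=4\pi$ we have $a=1$, and \eqref{cone} gives at the $l$-th tip
$$\Lambda_{o_l}\big(e^{-L_l},L_l^{-1/2}\big)-L_l\geq(1-t_l)L_l-\log L_l-C\longrightarrow\infty.$$
Thus $\MT^1_{4\pi,\tau}$ fails, and so does $\MT^0_{4\pi,\tau}$.
\end{example}

We close with the problem posed at the end of \cite{K}, where $m=1$ and ${\rm Rc}_{(M,g)}\geq0$. It asks whether $\MT^0_{\alpha,1}$ forces
$$V_x(r)\geq(\alpha/\alpha_n)^{s}\,\omega_nr^n\qquad\text{for all }x\in M,\ r>0,$$
for some $s>0$. As stated, the answer is negative, as can already be seen from \cite{LL1,MQ2}: the flat cylinder $\mathbb S^1\times\mathbb R^{n-1}$ satisfies $\MT^0_{\alpha_n,1}$ but does not have Euclidean volume growth.

The proposed bound is nevertheless correct, with $s=n-1$, in two senses. By Corollary \ref{cor-threshold}, it holds asymptotically as $r\to0$, uniformly in $x$. By Corollary \ref{cor-avr}, it holds at all scales exactly when $\tau^nS^0_{\alpha,\tau}$ is bounded in $\tau$. In particular, by the equality case of Bishop's theorem, this scale-invariant inequality with $\alpha=\alpha_n$ characterizes $\mathbb R^n$ among complete non-compact manifolds with non-negative Ricci curvature.

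\begin{thebibliography}{99}

\bibitem{Adams} D.~R. Adams, A sharp inequality of J. Moser for higher order derivatives, Ann. of Math. 128 (1988), 385--398.

\bibitem{AC} M.~T. Anderson, J. Cheeger, $C^\alpha$-compactness for manifolds with Ricci curvature and injectivity radius bounded below, J. Differential Geom. 35 (1992), 265--281.

\bibitem{APPS} G. Antonelli, E. Pasqualetto, M. Pozzetta, D. Semola, Asymptotic isoperimetry on non collapsed spaces with lower Ricci bounds, Math. Ann. 389 (2024), 1677--1730.

\bibitem{Br} S. Bronstein, Dominating metric measure spaces by radial spaces, arXiv:2506.15621.

\bibitem{CC} J. Cheeger, T.~H. Colding, On the structure of spaces with Ricci curvature bounded below. I, J. Differential Geom. 46 (1997), 406--480.

\bibitem{CGT} J. Cheeger, M. Gromov, M. Taylor, Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds, J. Differential Geom. 17 (1982), 15--53.

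\bibitem{CY} J. Cheeger, S.-T. Yau, A lower bound for the heat kernel, Comm. Pure Appl. Math. 34 (1981), 465--480.

\bibitem{Colding} T.~H. Colding, Ricci curvature and volume convergence, Ann. of Math. 145 (1997), 477--501.

\bibitem{CK} C.~B. Croke, H. Karcher, Volumes of small balls on open manifolds: lower bounds and examples, Trans. Amer. Math. Soc. 309 (1988), 753--762.

\bibitem{Fontana} L. Fontana, Sharp borderline Sobolev inequalities on compact Riemannian manifolds, Comment. Math. Helv. 68 (1993), 415--454.

\bibitem{FM} L. Fontana, C. Morpurgo, Sharp Adams and Moser-Trudinger inequalities on $\mathbb R^n$ and other spaces of infinite measure, arXiv:1504.04678.

\bibitem{FMQ} L. Fontana, C. Morpurgo, L. Qin, Sharp estimates and inequalities on Riemannian manifolds with Euclidean volume growth, arXiv:2412.05638.

\bibitem{K} A. Krist\'aly, New geometric aspects of Moser-Trudinger inequalities on Riemannian manifolds: the non-compact case, J. Funct. Anal. 276 (2019), 2359--2396; arXiv:1502.01439.

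\bibitem{K2} A. Krist\'aly, Volume growths versus Sobolev inequalities, arXiv:2501.16199.

\bibitem{LamLu} N. Lam, G. Lu, A new approach to sharp Moser-Trudinger and Adams type inequalities: a rearrangement-free argument, J. Differential Equations 255 (2013), 298--325.

\bibitem{LL1} J. Li, G. Lu, Critical and subcritical Trudinger-Moser inequalities on complete noncompact Riemannian manifolds, Adv. Math. 389 (2021), 107915.

\bibitem{LL2} J. Li, G. Lu, Optimal Trudinger-Moser inequalities on complete noncompact Riemannian manifolds: revisit of the argument from the local inequalities to global ones, arXiv:2601.10996.

\bibitem{LY} P. Li, S.-T. Yau, On the parabolic kernel of the Schr\"odinger operator, Acta Math. 156 (1986), 153--201.

\bibitem{LR} Y. Li, B. Ruf, A sharp Trudinger-Moser type inequality for unbounded domains in $\mathbb R^n$, Indiana Univ. Math. J. 57 (2008), 451--480.

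\bibitem{MQ1} C. Morpurgo, L. Qin, Sharp Adams inequalities with exact growth conditions on metric measure spaces and applications, arXiv:2211.02991.

\bibitem{MQ2} C. Morpurgo, L. Qin, Sharp Sobolev and Moser-Trudinger inequalities on noncompact Riemannian manifolds with Ricci curvature bounded below, arXiv:2602.09677.

\bibitem{Moser} J. Moser, A sharp form of an inequality by N. Trudinger, Indiana Univ. Math. J. 20 (1971), 1077--1092.

\bibitem{SC} L. Saloff-Coste, Uniformly elliptic operators on Riemannian manifolds, J. Differential Geom. 36 (1992), 417--450.

\bibitem{Yang} Y. Yang, Trudinger-Moser inequalities on complete noncompact Riemannian manifolds, J. Funct. Anal. 263 (2012), 1894--1938.

\end{thebibliography}

\end{document}
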